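# How much can memory help? Sharp bounds for Bertoin's population model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin proved that letting the individuals of a multitype branching process reactivate the type of a random forebear cannot decrease the spectral radius $r$ of the mean operator. We determine all possible values of the spectral radius with memory. Unless the mean matrix has constant row sums, they form a nonempty interval $[r,R)$, where $R$ is given by a finite-dimensional entropy formula. If $\chi$ is the probability that two independent activations choose the same generation, the distances to $r$ and to $R$ are of exact order $1-\chi$ and $\chi$. We also compute the leading term at both ends. The bounds need no assumption on the activation law, and they hold from every initial memory.

## 1. Introduction

### The model

Let $S$ be a finite set of types. Each type has an offspring law, and the mean matrix $m=(m(s,t))$ is finite and primitive (irreducible and aperiodic). Let $r$ be its spectral radius, and choose $h>0$ with $mh=rh$. Call $m$ *balanced* if its row sums are equal, that is, if $h$ is constant.

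Let $\tau$ be a probability measure on $\{0,1,2,\dots\}$. In Bertoin's model [1], an individual carries a memory $\mathbf s=(s_0,s_1,\dots)$, listing its own type and those of its forebears. Independently of the other individuals, it draws $T\sim\tau$ and reproduces with the offspring law of type $s_T$. A child of type $t$ has memory $t\mathbf s=(t,s_0,s_1,\dots)$. The mean operator is
$$\mathbf m f(\mathbf s)=\sum_{j\ge0}\tau(j)\sum_{t\in S}m(s_j,t)f(t\mathbf s).$$

Let $Z_n$ be the size of generation $n$, and let $M_n(\mathbf s)=\mathbb E_{\mathbf s}Z_n=\mathbf m^n\mathbf 1(\mathbf s)$. By sub- and supermultiplicativity, the limits
$$r_+=\lim_n\Big(\sup_{\mathbf s}M_n(\mathbf s)\Big)^{1/n},\qquad r_-=\lim_n\Big(\inf_{\mathbf s}M_n(\mathbf s)\Big)^{1/n}$$
exist, and they are positive. The number $r_+$ is the spectral radius of $\mathbf m$, denoted $\boldsymbol r$ in [1]. The number $r_-$ is a growth rate guaranteed from every initial memory.

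### Previous results

The main theorem of [1] states that $r_+\ge r$ if $\tau(0)>0$ and $\sum_j j\tau(j)<\infty$. That paper also proves $r_+\le r\max h/\min h$, notes that $r_+=r$ for balanced $m$, and shows strict inequality in a two-type example. To my knowledge these are the best results for this model.

Bertoin and Mallein [2, 3] and Budhiraja and Waterbury [4] study related models in which the past is sampled uniformly, so that the sampling law changes with time. Further references are in [7], including a 2026 preprint of Bertoin in that line of work which I have not consulted.

We use the relative entropy control method of Dupuis and Ellis [5], which was applied to reinforced chains in [4].

### New results

Measures on $S$ are row vectors and functions are column vectors. Define
$$\log R=\max_{\nu}\sum_{t\in S}\nu(t)\log\frac{(\nu m)(t)}{\nu(t)},\qquad \chi=\sum_{j\ge0}\tau(j)^2, \tag{1}$$
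where $\nu$ ranges over probability vectors.

**Theorem 1.** *For every probability measure $\tau$,*
$$r\le r_-\le r_+\le R.$$
*If $m$ is balanced, these four numbers are equal. Otherwise there are constants $0<c<C$, depending only on $m$, such that for every $\tau$*
$$c(1-\chi)\le r_\pm-r\le C(1-\chi),\qquad c\chi\le R-r_\pm\le C\chi. \tag{2}$$
*In the unbalanced case, $r_+=r$ if and only if $\tau$ is a point mass, and the set of values of $r_+$ as $\tau$ varies is exactly $[r,R)$.*

To give the leading terms in (2) we need some notation. Put
$$p_j=\tau(j-1)\quad(j\ge1),\qquad \hat p(z)=\sum_{j\ge1}p_jz^j.$$
As in [1], let $P(s,t)=m(s,t)h(t)/(rh(s))$. This is a stochastic matrix; let $\pi$ be its stationary law. Set $\Pi_x(s,t)=\pi(s)P^{x-1}(s,t)$ for integers $x\ge2$, and $\Pi_x(s,t)=\pi(s)\pi(t)$ for non-integers $x$. Define
$$\kappa_x=\sum_{s,t}\Pi_x(s,t)\frac{h(s)}{h(t)}-1.$$

Next fix a maximiser $\alpha$ in (1), and put
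$$K(s,t)=\frac{m(s,t)\alpha(t)}{(\alpha m)(t)},\qquad w=K\mathbf 1-\mathbf 1,\qquad \Gamma(z)=\sum_{i\ge0}z^{i+1}K^iw.$$
Lemma 4 shows that $\alpha>0$ and that $\Gamma$ is analytic on a neighbourhood of the closed unit disc. We use the dual Euclidean norms
$$|f|^2=\sum_t\alpha(t)|f(t)|^2\ \text{ for columns},\qquad |v|^2=\sum_t|v(t)|^2/\alpha(t)\ \text{ for rows}.$$
The sign $\int$ denotes the average over the unit circle. Define
$$\mathcal I=\frac12\int\log\big(1+|\Gamma(\hat p(z))|^2\big).$$

**Theorem 2.** *Let $m$ be unbalanced. The following hold for every $\tau$, with implied constants depending only on $m$.*

*(a) For every $d\ge1$,*
$$\log r_\pm=\log r+\sum_{j\ne d}p_j\,\kappa_{j/d}+O\big((1-p_d)^2\big).$$
*Moreover $0<\inf_x\kappa_x\le\sup_x\kappa_x<\infty$.*

*(b) We have $c\chi\le\mathcal I\le C\chi$ and*
$$\log r_\pm=\log R-\mathcal I+O(\chi^{3/2}).$$

The bounds also govern the population itself.

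**Corollary 3.** *From every initial memory, $\limsup Z_n^{1/n}\le r_+$ almost surely. If $r_->1$, the population survives with positive probability, and $\liminf Z_n^{1/n}\ge r_-$ almost surely on survival. Consequently, for unbalanced $m$:*

- *if $r=1$, every $\tau$ other than a point mass makes survival possible;*
- *some $\tau$ makes survival possible if and only if $R>1$.*

**Examples.** For the matrix $\begin{pmatrix}1&1\\1&2\end{pmatrix}$ of [1], we have $r\approx2.618$ and $R\approx2.674$, whereas $r\max h/\min h\approx4.236$. For $\tau$ supported on $\{0,1\}$, Theorem 2(a) gives slopes $r\kappa_2\approx0.106$ at $\delta_0$ and $r\kappa_{1/2}\approx0.124$ at $\delta_1$. These agree with the plot in [1].

The gain can be arbitrarily large. For $\begin{pmatrix}\varepsilon&\varepsilon^{-2}\\ \varepsilon^4&\varepsilon\end{pmatrix}$ we have $r=2\varepsilon$, while uniform $\nu$ in (1) gives $R\ge\varepsilon^{-1/2}$.

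We neither use nor claim that $r_-=r_+$ in general.

**Conventions.** Constants $c,C>0$, and those in $O(\cdot)$, depend only on $m$ and may change from line to line. We fix $N$ and $\beta>0$ such that all entries of $P^N$ are at least $\beta$. The same then holds for every higher power of $P$.

## 2. Two entropy identities

For nonnegative rows $q,v$, put
$$D(q\|v)=\sum_tq(t)\log\frac{q(t)}{v(t)},\qquad \widetilde D(q\|v)=D(q\|v)-q\mathbf 1+v\mathbf 1.$$
The inequality $\log x\ge2(1-x^{-1/2})$ gives
$$\widetilde D(q\|v)\ge\sum_t\big(\sqrt{q(t)}-\sqrt{v(t)}\big)^2. \tag{3}$$

**Lemma 4.** *The maximum in (1) is attained. Every maximiser $\alpha$ is strictly positive and satisfies*
$$\alpha K=\alpha,\qquad \alpha w=0,\qquad K(s,t)=m(s,t)e^{w(t)}/R.$$
*The matrices $K^i(I-\mathbf 1\alpha)$, and hence the vectors $K^iw$, tend to zero geometrically. If $m$ is unbalanced, then $w\neq0$.*

*Proof.* The function $\nu\mapsto-D(\nu\|\nu m)$ is upper semicontinuous on the simplex and finite in its interior. So it has a maximiser $\alpha$, and $\alpha m>0$ on the support of $\alpha$.

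If this support is not $S$, irreducibility gives $t$ with $\alpha(t)=0<(\alpha m)(t)$. Replacing $\alpha$ by $(1-\varepsilon)\alpha+\varepsilon\delta_t$ then changes the value by $\varepsilon\log(1/\varepsilon)+O(\varepsilon)$. This is positive for small $\varepsilon$, a contradiction.

The definition of $K$ gives $\alpha K=\alpha$, and so $\alpha w=0$. The partial derivative of our function at $\alpha$ in coordinate $t$ is $\log((\alpha m)(t)/\alpha(t))+w(t)$. It does not depend on $t$, and its $\alpha$-average is $\log R$. This proves the formula for $K$. If $w=0$, that formula gives $m\mathbf 1=R\mathbf 1$, so $m$ is balanced.

Finally, $K$ is primitive with Perron root $1$. Hence $K^i$ converges geometrically to $u\alpha$ for some column $u$, and $\alpha(I-\mathbf 1\alpha)=0$. ∎

For a probability vector $\nu$, define
$$\Phi(\nu)=\sum_s\frac{\nu(s)h(s)}{\nu h}P(s,\cdot),\qquad \psi(\nu)=\log(\nu h)-\nu\log h.$$
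Taylor's formula for the logarithm gives
$$\psi(\nu)\ge \frac{\operatorname{Var}_\nu(h)}{2\max h^2}\ge0. \tag{4}$$

We have $\Phi(\nu)(t)=(\nu m)(t)h(t)/(r\,\nu h)$, $(\nu K)(t)=(\nu m)(t)e^{w(t)}/R$ and $\nu K\mathbf 1=1+\nu w$. Substituting these, we obtain for all probability vectors $q,\nu$:
$$-D(q\|\nu m)=\log r+\psi(\nu)-D(q\|\Phi(\nu))+(\nu-q)\log h, \tag{5}$$
$$-D(q\|\nu m)=\log R-\widetilde D(q\|\nu K)+(\nu-q)w. \tag{6}$$
In both identities the last term will average to zero along an ancestral line.

A *lineage* is any $S$-valued process $(X_k)_{k\in\mathbb Z}$. Let $\mathcal F_k=\sigma(X_i:i\le k)$, and set
$$q_k=\mathbb P(X_k=\cdot\mid\mathcal F_{k-1}),\qquad \nu_k=\sum_{j\ge1}p_j\delta_{X_{k-j}},\qquad \eta_k=\delta_{X_k}-q_k.$$
The $\eta_k$ are bounded martingale differences.

A lineage *starts from* $\mathbf s$ if $X_{-j}=s_j$ for all $j\ge0$. It is then specified by a rule for choosing $q_k$, $k\geq1$, and $\eta_k=0$ for $k\le0$. For such lineages, "$o(1)$" and "for large $k$" refer to $k\to\infty$ with $\tau$ fixed, **uniformly in $\mathbf s$**.

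**Lemma 5.** *(a) For each $\mathbf s$, choose a lineage starting from $\mathbf s$. Then*
$$\log r_-\ge\log R-\limsup_k\sup_{\mathbf s}\mathbb E\widetilde D(q_k\|\nu_kK). \tag{7}$$
*For the rule $q_k=\Phi(\nu_k)$, we also have*
$$\log r_-\ge\log r+\liminf_k\inf_{\mathbf s}\mathbb E\psi(\nu_k). \tag{8}$$

*(b) There is a stationary lineage such that*
$$\log r_+\le\log r+\mathbb E\psi(\nu_0)-\mathbb ED(q_0\|\Phi(\nu_0)), \tag{9}$$
$$\log r_+\le\log R-\Delta,\qquad\text{where }\Delta=\mathbb E\widetilde D(q_0\|\nu_0K). \tag{10}$$

*Proof.* (a) Expanding $\mathbf m^n\mathbf 1$ as a sum over words gives
$$M_n(\mathbf s)\ge\mathbb E\prod_{k=1}^n\frac{(\nu_km)(X_k)}{q_k(X_k)}.$$
By Jensen's inequality, $\log M_n(\mathbf s)\ge-\sum_{k=1}^n\mathbb ED(q_k\|\nu_km)$. For any function $f$, telescoping gives
$$\Big|\sum_{k=1}^n\mathbb E(\nu_k-q_k)f\Big|\le2\max|f|\sum_jp_j\min(j,n).$$
The right side is $o(n)$ by dominated convergence. Now apply (6) or (5).

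(b) For $\varepsilon\geq0$ let $\varphi_\varepsilon(t\mathbf s)=\log\big(\varepsilon+\sum_j\tau(j)m(s_j,t)\big)$. For $\varepsilon>0$ this is a continuous function on the one-sided full shift. Each of the $|S|^n$ terms of $M_n(\mathbf s)$ is at most the exponential of a Birkhoff sum of $\varphi_\varepsilon$ at a point of the corresponding cylinder. So the topological pressure of $\varphi_\varepsilon$ is at least $\log r_+$.

By the variational principle, this pressure is the supremum of $\operatorname{ent}(\mu)+\mu(\varphi_\varepsilon)$ over shift-invariant laws $\mu$, and the entropy $\operatorname{ent}$ is upper semicontinuous [8, Chapters 8–9]. Therefore the sets
$$\{\mu:\operatorname{ent}(\mu)+\mu(\varphi_\varepsilon)\ge\log r_+\},\qquad\varepsilon>0,$$
are nonempty, compact and nested. Take $\mu$ in their intersection. By monotone convergence, $\operatorname{ent}(\mu)+\mu(\varphi_0)\ge\log r_+$.

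Let $X$ be stationary with $(X_0,X_{-1},\dots)\sim\mu$. Since $\operatorname{ent}(\mu)$ is the conditional entropy of $X_0$ given $\mathcal F_{-1}$, the last inequality reads $-\mathbb ED(q_0\|\nu_0m)\ge\log r_+$. Apply (5) and (6), noting that $\mathbb E\nu_0=\mathbb Eq_0$. ∎

Inequalities (8) and (10) already prove $r\le r_-\le r_+\le R$. If $m$ is balanced, Jensen's inequality gives $-D(\nu\|\nu m)\le\log(\nu m\mathbf 1)=\log r$, so $R=r$.

In Sections 3–5, $m$ is unbalanced.

## 3. The distance from $r$

### Proof of Theorem 2(a)

Let $\ell(x)=x-1-\log x\geq 0$. Both marginals of $\Pi_x$ equal $\pi$, so
$$\kappa_x=\sum_{s,t}\Pi_x(s,t)\,\ell\big(h(s)/h(t)\big).$$
Every positive power of $P$ is irreducible and $h$ is not constant, so each $\kappa_x$ is positive. As the integer $x$ tends to infinity, $\kappa_x$ tends to its common value at non-integers. This proves the bounds on $\kappa_x$.

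Put $\varepsilon=1-p_d$. Expanding around $\delta_{X_{k-d}}$ gives
$$\psi(\nu_k)=\sum_{j\ne d}p_j\,\ell\Big(\frac{h(X_{k-j})}{h(X_{k-d})}\Big)+O(\varepsilon^2),\qquad \Phi(\nu_k)=P(X_{k-d},\cdot)+O(\varepsilon). \tag{11}$$

Suppose a lineage satisfies $\mathbb E|q_k-P(X_{k-d},\cdot)|\le\gamma$ for all $k\ge1$. We claim that, for each fixed $j\neq d$,
$$\mathbb P(X_{k-j}=s,\,X_{k-d}=t)=\Pi_{j/d}(s,t)+O(\gamma)+o(1). \tag{12}$$

For times $a>a'$ with $a\ge1$, conditioning on $\mathcal F_{a-1}$ gives
$$\mathbb E[f(X_a)g(X_{a'})]=\mathbb E[(Pf)(X_{a-d})g(X_{a'})]+O(\gamma|f||g|). \tag{13}$$
There is $\theta<1$ such that $|P^if|\le C\theta^i|f|$ whenever $\pi f=0$. Iterating (13) with $g=\mathbf 1$ therefore shows that the law of $X_k$ is $\pi+O(\gamma)+o(1)$.

It remains to test (12) against products of functions $f,g$ with $\pi f=\pi g=0$ and $|f|,|g|\le1$. Start from $\mathbb E[f(X_{k-d})g(X_{k-j})]$ and repeatedly apply (13) to the factor with the larger time index. The error at step $n$ is $O(\gamma\theta^n)$, so the total error is $O(\gamma)$. There are two cases.

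- If $d\nmid j$, the indices never meet. We continue until both are nonpositive, and the remaining term is $o(1)$.
- If $d\mid j$, they meet after $j/d-1$ steps. By the estimate on the law of $X_{k-j}$, the remaining term is $\pi(g\cdot P^{j/d-1}f)+O(\gamma)+o(1)$.

This proves (12). By (11) and dominated convergence in $j$,
$$\mathbb E\psi(\nu_k)=\sum_{j\ne d}p_j\kappa_{j/d}+O(\varepsilon\gamma+\varepsilon^2)+o(1).$$

For the rule $q_k=\Phi(\nu_k)$ we may take $\gamma=C\varepsilon$. Then (8) gives the required lower bound for $r_-$.

For the stationary lineage of Lemma 5(b), put $\Delta'=\mathbb ED(q_0\|\Phi(\nu_0))$. By Pinsker's inequality we may take $\gamma=C(\sqrt{\Delta'}+\varepsilon)$. Then (9) gives
$$\log\frac{r_+}{r}-\sum_{j\ne d}p_j\kappa_{j/d}\le C\varepsilon^2+C\varepsilon\sqrt{\Delta'}-\Delta'\le C'\varepsilon^2.\qquad∎$$

### Away from point masses

**Proposition 6.** *For every $\varepsilon_0>0$, the difference $r_--r$ is bounded away from zero over all $\tau$ with $\max_jp_j\le1-\varepsilon_0$.*

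*Proof.* Use the rule $q_k=\Phi(\nu_k)$. Then $q_k\ge b\,\nu_kP$ coordinatewise, where $b=\min h/\max h$.

Run two independent $P$-chains from $s$ and $s'$, for $i$ and $i'$ steps respectively. Let $F_{i,i'}(s,s')$ be the probability that $h$ takes different values at their endpoints. If $\max(i,i')\ge N$, then $F_{i,i'}\ge\beta$.

For $J\ge1$, let $v_n(J)$ be the infimum of $\mathbb EF_{i,i'}(X_a,X_{a'})$ over $i+i'=n$, distinct times $a,a'\ge J$, and initial memories. Then $v_{2N}(J)\ge\beta$, and $v_n(J)$ is nondecreasing in $J$.

If $a>a'\ge2J$, conditioning on $\mathcal F_{a-1}$ gives
$$\mathbb EF_{i,i'}(X_a,X_{a'})\ge b\sum_jp_j\,\mathbb EF_{i+1,i'}(X_{a-j},X_{a'}).$$
The case $a<a'$ is symmetric. Discarding $j=|a-a'|$ and all $j>J$, we get
$$v_n(2J)\ge b\Big(\varepsilon_0-\sum_{j>J}p_j\Big)v_{n+1}(J).$$
Hence $\lim_Jv_0(J)\ge(b\varepsilon_0)^{2N}\beta$. By (4),
$$\mathbb E\psi(\nu_k)\ge c\sum_{i\ne j}p_ip_j\,\mathbb P\big(h(X_{k-i})\ne h(X_{k-j})\big)\ge c(1-\chi)\varepsilon_0^{2N}-o(1).$$
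Since $1-\chi\ge\varepsilon_0$, the result follows from (8). ∎

## 4. Diffuse memory: proof of Theorem 2(b)

By (7) and (10), we must estimate the smallest possible mean value of $\widetilde D(q_k\|\nu_kK)$. We do this by comparison with a linear least-squares problem.

### 4.1. Linear structure

Let $v=(v_k)$ be a sequence of rows, and let $F=\sum_jF_jz^j$ be a function on the unit circle with scalar, vector or matrix values. Write
$$(v*F)_k=\sum_jv_{k-j}F_j,\qquad \|F\|^2=\sum_j|F_j|^2=\int|F|^2,$$
with the Hilbert–Schmidt norm for matrices. Thus $\|\hat p\|^2=\chi$ and $(v*F)*G=v*(FG)$. The $L^n$ norm of a random variable is written $\|\cdot\|_n$.

If $\|F\|<\infty$, the series $\eta*F$ converges in $L^2$. The Azuma–Hoeffding inequality, applied to each coordinate, shows that
$$\|F\|^2=O(\chi)\quad\Longrightarrow\quad\mathbb P\big(|(\eta*F)_k|>x\big)\le Ce^{-cx^2/\chi}. \tag{14}$$
In that case $\|(\eta*F)_k\|_n=O(\sqrt\chi)$ for each fixed $n$.

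Let $V$ be the space of rows with sum zero. It is the orthogonal complement of the unit vector $\alpha$. Put $L=K(I-\mathbf 1\alpha)$. For $v\in V$ we have
$$vL=vK-(vw)\alpha\in V.$$
For $i\geq1$ we have $L^i=K^i(I-\mathbf 1\alpha)$, which decays geometrically by Lemma 4. Regarding $L$ as an operator on $V$, define
$$U=(I-\hat pL)^{-1}=\sum_{i\ge0}\hat p^{\,i}L^i,\qquad B=\hat p\,Uw=\Gamma\circ\hat p.$$
Here columns of $\alpha$-mean zero are identified, isometrically, with linear forms on $V$.

The coefficients of $\hat p^{\,i}$ are nonnegative with sum one. Hence $\sum_j|U_j|+\sum_j|B_j|\le C$. Also $|U-I|\le C|\hat p|$ on the circle.

Since $(I-zK)\Gamma(z)=zw$ and $w\ne0$, we have $c|z|\le|\Gamma(z)|\le C|z|$ on the closed disc. This proves $c\chi\le\mathcal I\le C\chi$.

For any lineage, put
$$\zeta_k=q_k-\nu_kK,\qquad y_k=\nu_kw,\qquad a_k=\zeta_k+y_k\alpha.$$
Since $\zeta_k\mathbf 1=-y_k$, we have $a_k\in V$ and $|\zeta_k|^2=|a_k|^2+y_k^2$. The bounded sequence $x_k=\delta_{X_k}-\alpha$ satisfies $\nu-\alpha=x*\hat p$ and
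$$x=x*(\hat pL)+a+\eta.$$
Therefore $x=(a+\eta)*U$, and
$$\nu-\alpha=(a+\eta)*(\hat pU),\qquad y=(a+\eta)*B. \tag{15}$$

For the stationary lineage of Lemma 5(b), inequality (3) gives $\|\zeta_0\|_2\le C\sqrt\Delta$. Using (15) and $q_0-\alpha=(\nu_0-\alpha)K+\zeta_0$, we obtain
$$\|\nu_0-\alpha\|_2+\|q_0-\alpha\|_2\le C(\sqrt\Delta+\sqrt\chi), \tag{16}$$
$$\|\zeta_0\|_2+|\mathbb E\nu_0-\alpha|+\|(\eta*B)_0\|_2\le C\sqrt\Delta. \tag{17}$$

### 4.2. The least-squares solution

We use the matrix Szegő theorem of Wiener and Masani [9, §7]; see also [6].

> Let $W$ be a Hermitian matrix function on the circle with $I\le W\le CI$. Among functions $A=I+\sum_{j\ge1}A_jz^j$ with $\|A\|<\infty$, there is a unique minimiser of $\int\operatorname{tr}(AWA^*)$. For this minimiser, the Fourier coefficients of $AW$ of positive index vanish, and $\Sigma=\int AWA^*$ satisfies $\log\det\Sigma=\int\log\det W$.

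Choose real orthonormal coordinates on $V$, and apply this to $W=I+BB^*$. The coefficients of $W$ are real, so by uniqueness those of $A$ are real.

We have $\log\det\Sigma=2\mathcal I$ and
$$\Sigma-I=\sum_{j\ge1}\big(A_jA_j^{\mathsf T}+(AB)_j(AB)_j^{\mathsf T}\big)\ge0.$$
Put $\sigma^2=\operatorname{tr}(\Sigma-I)$. All eigenvalues of $\Sigma$ are at least $1$, so $2\mathcal I\le\sigma^2\le e^{2\mathcal I}-1$. Hence
$$\sigma^2=\|A-I\|^2+\|AB\|^2=2\mathcal I+O(\chi^2)=O(\chi). \tag{18}$$

For any lineage, define
$$a^\circ=\eta*(A-I),\qquad y^\circ=\eta*(AB),\qquad \zeta^\circ=a^\circ-y^\circ\alpha.$$
Their values at time $k$ are $\mathcal F_{k-1}$-measurable and satisfy the tail bound in (14).

If $X\sim\alpha$, then $\delta_X-\alpha$ has covariance $I$ on $V$. So the conditional covariance of $\eta_k$ is $I+O(|q_k-\alpha|)$. By orthogonality of the $\eta_k$,
$$\mathbb E|\zeta_k^\circ|^2=\sum_{j\ge1}\big(|A_j|^2+|(AB)_j|^2\big)\big(1+O(\mathbb E|q_{k-j}-\alpha|)\big). \tag{19}$$

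### 4.3. Upper bound for $r_+$

Take the stationary lineage of Lemma 5(b). By (10), it suffices to prove $\Delta\ge\mathcal I-C\chi^{3/2}$. We may therefore assume $\Delta\le\mathcal I\le C\chi$. Then (16) and (19) give
$$\|\nu_0-\alpha\|_2=O(\sqrt\chi),\qquad \mathbb E|\zeta_0^\circ|^2=\sigma^2+O(\chi^{3/2}). \tag{20}$$

Let $\xi=a-a^\circ$. By (15), $y-y^\circ=\xi*B$. Stationarity gives
$$\begin{aligned}
\mathbb E\langle\zeta_0-\zeta_0^\circ,\zeta_0^\circ\rangle
&=\mathbb E\langle \xi_0,a_0^\circ\rangle+\sum_j\mathbb E[\xi_{-j}B_j\,y_0^\circ]\\
&=\mathbb E\Big\langle \xi_0,\ a_0^\circ+\sum_jy_j^\circ B_j^{\mathsf T}\Big\rangle
=\mathbb E\big\langle \xi_0,(\eta*(AW-I))_0\big\rangle=0.
\end{aligned}\tag{21}$$
The last equality holds because $\xi_0$ is $\mathcal F_{-1}$-measurable, while $(\eta*(AW-I))_0$ involves only the $\eta_k$ with $k\ge0$.

For every function $\lambda$ on $S$, Young's inequality gives
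$$\widetilde D(q\|v)\ge(q-v)\lambda-v(e^\lambda-1-\lambda).$$
Apply it with $q=q_0$, $v=\nu_0K=\alpha+O(|\nu_0-\alpha|)$ and $\lambda(t)=\zeta_0^\circ(t)/\alpha(t)$. Expanding the exponential, we get
$$\widetilde D(q_0\|\nu_0K)\ge\langle\zeta_0,\zeta_0^\circ\rangle-\tfrac12|\zeta_0^\circ|^2-C|\nu_0-\alpha||\zeta_0^\circ|^2-C|\zeta_0^\circ|^3e^{C|\zeta_0^\circ|}.$$
By (14), (20) and Cauchy–Schwarz, the last two terms have expectation $O(\chi^{3/2})$. Then (21), (20) and (18) yield
$$\Delta\ge\tfrac12\sigma^2-C\chi^{3/2}\ge\mathcal I-C\chi^{3/2}.$$

### 4.4. Lower bound for $r_-$

For a lineage starting from $\mathbf s$, define
$$q^\circ=\alpha+\eta*(AU-I),\qquad \nu^\circ=(q^\circ+\eta)*\hat p=\alpha+\eta*(\hat pAU).$$
Both $AU-I=(A-I)U+(U-I)$ and $\hat pAU$ have squared norm $O(\chi)$, so (14) applies to them. From $\hat pUL=U-I$ we get
$$(\nu^\circ-\alpha)K=\eta*(AU-A)+y^\circ\alpha,$$
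and hence
$$q^\circ-\nu^\circ K=\zeta^\circ. \tag{22}$$

We would like to take $q_k=q_k^\circ$. However, $q_k^\circ$ may have negative entries, and $\nu_kK$ may have zero entries. So let $b=\frac12\min\alpha$ and
$$G_k=\big\{q_k^\circ(t)\ge\tfrac12\alpha(t)\text{ and }\nu_k(t)\ge\tfrac12b^N\beta\text{ for all }t\big\}.$$
For $k\geq1$, use the rule
$$q_k=q_k^\circ\ \text{ on }G_k,\qquad q_k=\nu_kP\ \text{ off }G_k.$$
This is a valid recursive definition, because $q_k^\circ$ has total mass one and depends only on $\eta_1,\dots,\eta_{k-1}$.

*The event $G_k$ is likely.* In both cases of the rule, $q_k\ge b\,\nu_kP$. Let $\tilde\nu_k=\nu_k$ for $k\ge1$ and $\tilde\nu_k=0$ otherwise. Since $\nu=(q+\eta)*\hat p$, the coordinatewise inequality
$$\tilde\nu\ge\tilde\nu*(b\hat pP)+\eta*\hat p$$
holds at all times; for $k\le0$ both sides vanish. Iterating it $N$ times gives
$$\tilde\nu\ge\tilde\nu*(b\hat pP)^N+\eta*\Big(\hat p\sum_{i<N}(b\hat pP)^i\Big).$$
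At time $k$, every coordinate of the first term on the right is at least $b^N\beta-o(1)$. The bound (14) applies to the second term and to $q_k^\circ-\alpha$. Thus, for large $k$,
$$\mathbb P(G_k^c)\le Ce^{-c/\chi}. \tag{23}$$

*The cost of the rule.* We have $\|q_k-q_k^\circ\|_8\le C$ for all $k\in\mathbb Z$. By (23) and Hölder's inequality, $\|q_k-q_k^\circ\|_4\le C\chi$ for large $k$. Since $\nu-\nu^\circ=(q-q^\circ)*\hat p$, also $\|\nu_k-\nu_k^\circ\|_4\le C\chi$ for large $k$. By (22) and (14), for large $k$,
$$\|\zeta_k-\zeta_k^\circ\|_4\le C\chi,\qquad \|q_k-\alpha\|_4+\|\nu_k-\alpha\|_4\le C\sqrt\chi. \tag{24}$$
With (19), this gives $\mathbb E|\zeta_k|^2\le\sigma^2+C\chi^{3/2}+o(1)$.

On $G_k$, the entries of $q_k$ and $\nu_kK$ lie in a compact subset of $(0,\infty)$ depending only on $m$. Taylor's formula gives, on $G_k$,
$$\widetilde D(q_k\|\nu_kK)\le\tfrac12|\zeta_k|^2+C\big(|q_k-\alpha|+|\nu_k-\alpha|\big)^3.$$
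Off $G_k$ we have $\widetilde D(\nu_kP\|\nu_kK)\le C$, because $P\le CK$ entrywise. By (18), (23) and (24),
$$\mathbb E\widetilde D(q_k\|\nu_kK)\le\mathcal I+C\chi^{3/2}+o(1).$$
Now (7) completes the proof of Theorem 2(b). ∎

## 5. A uniform gap below $R$, and the proof of Theorem 1

Theorem 2(b) separates $r_+$ from $R$ only when $\chi$ is small. The next result covers the remaining case.

**Proposition 7.** *For every $\chi_0\in(0,1]$, the difference $R-r_+$ is bounded away from zero over all $\tau$ with $\chi\ge\chi_0$.*

*Proof.* **Step 1.** We show that there are types $s,t,t'$ with $m(s,t)m(s,t')>0$ such that
$$g(z)=\Gamma(z)(t)-\Gamma(z)(t')$$
is not identically zero.

Suppose not. Then every $K^iw$ is constant on every set $\{t:m(s,t)>0\}$. The same holds for the positive functions $u_i=K^i\mathbf 1=\mathbf 1+\sum_{l<i}K^lw$. Hence $u_{i+1}(s)=u_1(s)u_i(t)$ whenever $m(s,t)>0$.

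For such pairs, the ratios $\rho_i=u_{i+1}/u_i$ satisfy $\rho_{i+1}(s)=\rho_i(t)$. As $m^N>0$, it follows that $\rho_N(s)=\rho_0(t)=1+w(t)$ for all $s,t$. So $w$ is constant, which contradicts $\alpha w=0$ and $w\ne0$.

Fix such a triple. The function $g$ depends only on $m$.

**Step 2.** Take the stationary lineage of Lemma 5(b). Since $q_0=\nu_0K+\zeta_0$, every real function $f$ satisfies
$$\operatorname{Var}_{q_0}(f)=q_0\big((f-q_0f)^2\big)\ge c\,\nu_0(s)\,(f(t)-f(t'))^2-C|\zeta_0||f|^2.$$
Taking expectations and using (17),
$$\mathbb E\operatorname{Var}_{q_0}(f)\ge c\,(f(t)-f(t'))^2-C\sqrt\Delta\,|f|^2.$$
Apply this to $f=B_j$ and sum over $j$. The left side becomes $\|(\eta*B)_0\|_2^2$, which is at most $C\Delta$ by (17). The numbers $B_j(t)-B_j(t')$ are the coefficients of $g\circ\hat p$. Therefore
$$\|g\circ\hat p\|^2\le C(\Delta+\sqrt\Delta). \tag{25}$$

**Step 3.** Choose $\varrho>0$ with $\varrho^2\le\chi_0/2$ such that $g$ has no zero on the circle $|z|=\varrho$. Let $\mu>0$ be the minimum of $|g|$ on that circle.

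Let $(\omega_u)_{u\geq0}$ be planar Brownian motion started at $0$ and stopped on the unit circle. Its final position $\omega_\infty$ is uniform on that circle. The function $g\circ\hat p$ is analytic in the disc and continuous on its closure, so $g(\hat p(\omega_u))$ is a bounded martingale.

The continuous path $\hat p(\omega_u)$ starts at $0$. If it ends outside the circle of radius $\varrho$, it has crossed that circle. By Doob's inequality,
$$\mathbb P\big(|\hat p(\omega_\infty)|>\varrho\big)\le\mathbb P\Big(\sup_u|g(\hat p(\omega_u))|\ge\mu\Big)\le\mu^{-2}\|g\circ\hat p\|^2.$$
Since $|\hat p|\le1$, we get
$$\chi_0\le\chi=\mathbb E|\hat p(\omega_\infty)|^2\le\varrho^2+\mu^{-2}\|g\circ\hat p\|^2.$$
Thus $\|g\circ\hat p\|^2\ge\mu^2\chi_0/2$. By (25), $\Delta$ is at least a positive constant depending only on $m$ and $\chi_0$. Now apply (10). ∎

**Proof of Theorem 1.** The first inequalities and the balanced case were proved in Section 2. Let $m$ be unbalanced. All the rates lie in $[r,R]$, so their differences are comparable to the differences of their logarithms.

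Choose $d$ with $p_d=\max_jp_j$, and let $\varepsilon=1-p_d$. From $p_d^2\le\chi\le p_d$ we get $\varepsilon\le1-\chi\le2\varepsilon$. Theorem 2(a) gives $r_+-r\le C\varepsilon$ for all $\tau$. It also gives $r_--r\ge c\varepsilon$ when $\varepsilon\le\varepsilon_0$, for some $\varepsilon_0>0$ depending only on $m$. Proposition 6 covers $\varepsilon\ge\varepsilon_0$.

Similarly, Theorem 2(b) gives $R-r_-\le C\chi$ for all $\tau$, and $R-r_+\ge c\chi$ when $\chi\le\chi_0$, for some $\chi_0>0$ depending only on $m$. Proposition 7 covers $\chi\ge\chi_0$. This proves (2).

We always have $\chi>0$, and $\chi=1$ exactly for point masses. So (2) gives $r_+<R$ and the stated equality case.

Finally, for $\tau$ supported in $\{0,\dots,n\}$, the number $r_+$ is the spectral radius of a matrix indexed by $S^{n+1}$ whose entries are linear in $\tau$. It is therefore continuous in $\tau$. Along the segment from $\delta_0$ to the uniform law, it starts at $r$ and ends at a value at least $R-C/(n+1)$. Letting $n\to\infty$ shows that every value in $[r,R)$ is attained. ∎

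The laws in the last paragraph have $\tau(0)>0$ and finite support. So $R$ is also the optimal upper bound within the class of laws considered in [1].

## 6. Proof of Corollary 3

For $\lambda>r_+$ we have $\sum_n\mathbb P_{\mathbf s}(Z_n\ge\lambda^n)\le\sum_n\lambda^{-n}M_n(\mathbf s)<\infty$. The upper bound follows from the Borel–Cantelli lemma. In particular, $r_+<1$ forces extinction.

Now let $1<\lambda<r_-$, and choose $n$ with $\inf_{\mathbf s}M_n(\mathbf s)\ge\lambda^n+2$. For every $\mathbf s$, the population is stochastically dominated by one fixed Galton–Watson process with finite mean: give each individual the sum of independent litters of all the types in $S$. So the laws of $Z_n$ are uniformly integrable, and there is an integer $H$ with
$$\mathbb E_{\mathbf s}\min(Z_n,H)\ge\lambda^n+1\qquad\text{for all }\mathbf s. \tag{26}$$

Consider $k$ individuals with arbitrary memories. By independence and Chebyshev's inequality, they have fewer than $\lambda^nk$ descendants $n$ generations later with probability at most $H^2/k$. Iterating, the event
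$$\{\text{for every }i\geq0,\text{ they have at least }\lambda^{in}k\text{ descendants after }in\text{ generations}\} \tag{27}$$
has probability at least $1-H^2/(k(1-\lambda^{-n}))$.

Inequality (26) also gives $\mathbb P_{\mathbf s}(Z_n\ge2)\ge1/H$. Hence any nonempty population has at least $k$ descendants $nk$ generations later with probability at least $H^{-k^2}$. Together with (27) for large $k$, this shows that survival has positive probability.

By the conditional Borel–Cantelli lemma, almost surely on survival, each residue class modulo $n$ contains a generation with at least $k$ individuals. Apply the bound for (27) at the first such generation in each class, and let $k\to\infty$. This gives $\liminf_j Z_j^{1/j}\ge\lambda$ almost surely on survival. Now let $\lambda\uparrow r_-$.

The two consequences follow from (2). If $r=1$ and $\chi<1$, then $r_->1$. If $R>1$, then $r_->1$ for small $\chi$. If $R\le1$, then $r_+<1$ for every $\tau$. ∎
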